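\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\mm{\mathfrak m}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ass}[theo]{Assumption}

\title{Splitting into discrete species during the invasion of a steep environmental gradient by a population structured by space and trait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal reaction-diffusion model of Alfaro, Coville and Raoul for an asexual population invading an environmental gradient, in the regime of steep gradients, or equivalently of small mutations. For analytic growth rates and competition kernels, we prove that the invasion forces the population to split. In the limit it is a finite sum of Dirac masses in the trait at almost every time. There is one mass at first, and their number grows at least linearly on average. The splitting is present at the front however late one looks, and slow travelling waves converge to infinite chains of discrete species. Even without analyticity, no slow wave is monotone. No boundary, Turing instability, concavity or Lyapunov functional is needed.
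\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

This paper deals with the composition of an invading population governed by
\begin{equation}\label{eq0}
\partial_t n-\Delta_{x,y}n=\left(r(y-Bx)-\int_\R k(y-Bx,y'-Bx)\,n(t,x,y')\,dy'\right)n,\qquad (x,y)\in\R^2.
\end{equation}
Here $x$ is a position and $y$ a phenotypical trait. Individuals disperse, mutate, and compete with those living at the same place. They grow well only if $y$ is close to $Bx$, so that $B>0$ is the slope of an environmental gradient.

Alfaro, Coville and Raoul \cite{ACR} constructed travelling waves for \eqref{eq0} and identified their minimal speed. The spreading of solutions to the Cauchy problem was then established in \cite{ABR}. Uniqueness of the waves was obtained in \cite{BJS} for a model with $B=0$, where the variables separate. Heavy tails and weakly nonlinear gradients are treated in \cite{Pel} and \cite{AP}. These works tell how fast the population moves, but little is known on what it looks like when $B$ is large. In \cite{ACR}, the existence of non monotone fronts and of Turing instabilities is raised as a possibility and left open.

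Behind this lies a biological debate: does a smooth gradient produce a smooth cline of traits, or separate species? Doebeli and Dieckmann \cite{DD} observed splitting in simulations. Polechov\'a and Barton \cite{PB} attributed it to the boundaries of the habitat and to transient effects. The discussion has continued, mostly through simulations and linear or formal analysis \cite{LDD}, \cite{MDD}, \cite{ACF}. Clusters in spreading populations are observed in \cite{CM} and \cite{ACF}.

The usual tool to prove concentration on a few traits is the Hamilton-Jacobi approach \cite{DJMP}, \cite{PeBa}. With a continuous space variable, it has been applied to stationary problems \cite{LM}, to a different scaling \cite{BM}, and to evolution problems where a concavity assumption keeps the population monomorphic \cite{JS}, \cite{LLP}. Without space, polymorphic limits are obtained in \cite{CJ} thanks to a Lyapunov functional. Neither structure is available for \eqref{eq0}.

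Our aim is to prove that, when $B\to\infty$, an invasion governed by \eqref{eq0} always generates an unbounded number of discrete species. We know of no earlier proof of such a radiation in a model with continuous space.

\subsection{Assumptions and main results}

If $r$ is kept fixed, a large slope drives the population to extinction. We therefore set $\beta:=\sqrt{B^2+1}$ and take
$$
r(y)=R(y/\beta),\qquad k(y,y')=K(y/\beta,y'/\beta),
$$
with $R$ and $K$ fixed. This keeps the principal eigenvalue of \cite{ACR} independent of $B$, and amounts to making mutations small (see Section \ref{s:bio}). In the variables
$$
\ep:=\frac1B,\qquad \eta:=\frac{x+By}{B\beta},\qquad z:=\frac{y-Bx}{\beta},\qquad v(t,\eta,z):=\beta\, n(t,x,y),
$$
equation \eqref{eq0} becomes
\begin{equation}\label{eq1}
\partial_tv-\ep^2v_{\eta\eta}-v_{zz}=\big(R(z)-F(t,\eta-z,z)\big)v,\qquad
F(t,\xi,z):=\int_\R K(z,z')v(t,\xi+z',z')\,dz'.
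\end{equation}
Notice that $\xi=\eta-z=\beta x/B$ is the position, and that $\eta+\ep^2z=\beta y/B^2$. Thus $\eta$ is the rescaled trait, up to $O(\ep^2)$. The total density at $\xi$ is $\rho(t,\xi):=\int v(t,\xi+z,z)\,dz=\int n\,dy$.

Our standing hypothesis is that of \cite{ACR} in the invasion case.

\begin{ass}[Structure of $R$ and $K$]\label{h1}
The functions $R$ and $K$ are locally H\"older continuous, and $R(z)\le\frac1\delta-\delta z^2$, $k^-\le K\le k^+$ for some positive $\delta$, $k^\pm$. The principal eigenvalue $\mu$, defined by
$$
\Gamma''+R\Gamma=\mu\Gamma,\qquad \Gamma>0,\qquad \|\Gamma\|_{L^2(\R)}=1,
$$
is positive. We write $\nu:=\sqrt\mu$.
\end{ass}

\begin{ass}[Analyticity]\label{h2}
There are $r_0,C>0$ such that $R$ and all the $K(\cdot,z')$ extend holomorphically to the strip $|{\rm Im}\,z|<r_0$, with $|R(z+\zeta)|\le C(1+|R(z)|)$ and $|K(z+\zeta,z')|\le C$ for $z,z'\in\R$, $\zeta\in\mathbb C$, $|\zeta|<r_0$.
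\end{ass}

Assumption \ref{h2} holds for instance if $R$ is a polynomial and $K$ is constant, or a constant plus a Gaussian. No symmetry is required.

Fix a continuous, compactly supported initial datum $n_0\ge0$, $n_0\not\equiv0$. Given a sequence $B_j\to\infty$, let $\ep_j=1/B_j$ and let $v_j$ be the corresponding solutions of \eqref{eq1}. The invasion takes place on the time scale $\tau=\ep t$. Below, $C$ denotes positive constants that depend only on $R$, $K$ and $n_0$.

\begin{theo}[Radiation]\label{th1}
Let Assumptions \ref{h1} and \ref{h2} hold. Along a subsequence, and weakly in the sense of measures on $(0,\infty)\times\R^2$,
\begin{equation}\label{limit}
v_j(\tau/\ep_j,\eta,z)\rightharpoonup\sum_{\theta\in S(\tau)}\delta_\theta(\eta)\,\varphi_\theta(\tau,z),
\end{equation}
where $0\le\varphi_\theta(\tau,z)\le Ce^{-z^2/C}$ and $\varphi_\theta(\tau,\cdot)\not\equiv0$. The number of species $N(\tau):=\#S(\tau)$ has the following properties.
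\begin{description}
\item $(i)$ For a.e. $\tau>0$, we have $S(\tau)\subset[-2\nu\tau,2\nu\tau]$ and $1\le N(\tau)\le Ce^{C\tau}$. Moreover there is a finite set $\Sigma(\tau)\supset S(\tau)$ such that $v_j(\tau/\ep_j,\eta,z)$ is exponentially small in $1/\ep_j$, uniformly for $\eta$ outside any given neighborhood of $\Sigma(\tau)$.
\item $(ii)$ For a.e. $\tau\le1/C$, we have $N(\tau)=1$.
\item $(iii)$ For all $\tau\ge C$, we have $\int_\tau^{\tau+1}N(s)\,ds\ge\tau/C$. Outside a set of times of finite measure, each point of $[-2\nu\tau,2\nu\tau]$ is within distance $C\ln\tau$ of $S(\tau)$, so that $N(\tau)\ge\tau/(C\ln\tau)$.
\end{description}
\end{theo}

The splitting is not a feature of the early stages only. Define
$$
X_\ep(\tau):=2\nu\tau-\frac{3\ep}{2\nu}\ln\tau.
$$
In the next statement, $\tau_j$ may grow arbitrarily fast compared with $B_j$.

\begin{theo}[The front at large times]\label{th2}
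Let Assumptions \ref{h1} and \ref{h2} hold, and let $\tau_j\to\infty$. Along a subsequence, the functions $v_j\big((\tau_j+\tau)/\ep_j,X_{\ep_j}(\tau_j)+\eta,z\big)$ converge weakly on $\R^3$ to a measure of the form \eqref{limit}. For a.e. $\tau$, the set $S(\tau)$ is infinite, is contained in $(-\infty,2\nu\tau+C]$, and has at most $Ce^{CL}$ points in $[2\nu\tau-L,\infty)$ for each $L\ge0$. For all $\tau\in\R$, $\eta\le2\nu\tau$ and $L\ge0$,
\begin{equation}\label{gaps}
\big|\{s\in[\tau,\tau+1]:\ {\rm dist}(\eta,S(s))>L\}\big|\le Ce^{-L/C}.
\end{equation}
\end{theo}

We turn to travelling waves, that is, to solutions $n=\mathcal U(x-ct,y-Bx)$ with $c\ge c^*:=2\nu/\beta$, where $\mathcal U\in C^2(\R^2)$ is positive, is bounded by a Gaussian in its second variable, and satisfies $\int\mathcal U(x,z)\,dz\to0$ as $x\to+\infty$. By \cite[Theorem 1.4]{ACR}, a wave exists for every $c\ge c^*$. Notice that $c^*\to0$ as $B\to\infty$, and that $c\to0$ forces $B\to\infty$. In our variables a wave reads $v=V(\eta-c\beta t/B,z)$.

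\begin{theo}[Slow travelling waves]\label{th3}
Let Assumption \ref{h1} hold.
\begin{description}
\item $(i)$ There is $c_0=c_0(R,K)>0$ such that, whatever $B$, no wave with speed $c\le c_0$ is nonincreasing in its first variable. If $K$ is constant, its total density $\rho$ is not monotone either.
\item $(ii)$ Let Assumption \ref{h2} hold as well, and let $V_j$ be waves with speeds $c_j\to0$. After translation and extraction,
$$
V_j\rightharpoonup\sum_{i\ge1}\delta_{\eta_i}(\eta)\,\varphi_i(z),\qquad 0<\eta_i-\eta_{i+1}\le C,\qquad\eta_i\to-\infty.
$$
The $\varphi_i$ are positive and solve the stationary competition system
\begin{equation}\label{system}
-\varphi_i''(z)=\Big(R(z)-\sum_{l\ge1}K(z,z+\eta_l-\eta_i)\,\varphi_l(z+\eta_l-\eta_i)\Big)\varphi_i(z).
\end{equation}
\end{description}
\end{theo}

When $B=0$ and $K$ is constant, the product of $\Gamma$ with a Fisher-KPP front is a monotone wave. Hence both monotone and non monotone fronts occur, as suspected in \cite{ACR}.

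The theorems cover the basic model of \cite{ACR}, in which the smooth cline shows no instability at all.

\begin{prop}[No Turing instability in the basic model]\label{turing}
Let $R(z)=1-a^2z^2$ with $0<a<1$, let $K\equiv1$, and let $B>0$. The linearization of \eqref{eq1} at the cline $v^*(z):=\mu\Gamma(z)/\int\Gamma$ has no nontrivial solution $e^{\omega t+ip\eta}g(z)$ with $p\in\R$, ${\rm Re}\,\omega\ge0$ and $g\in L^1\cap L^2$.
\end{prop}

\subsection{Comments}

{\bf On the stability of the cline.} Proposition \ref{turing} is in line with the computations of \cite{PB}, \cite{LDD} for related Gaussian models. Its proof is short. We have
$$
\omega g=g''+(R-\mu-\ep^2p^2)g-v^*e^{-ipz}\int e^{ipz'}g(z')\,dz'.
$$
If $p=0$, a projection on $\Gamma^\perp$ shows that $g$ is proportional to $\Gamma$, whence $\omega=-\mu$. If $p\ne0$, inverting the local part gives
$$
1+\mu\int_0^\infty e^{-\omega t}\mathcal K(t)\,dt=0,\qquad \mathcal K(t):=e^{-\ep^2p^2t}\,\mathbb E\,e^{ip(Z_0-Z_t)},
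$$
where $Z$ is the diffusion with generator $\partial_{zz}-2az\partial_z$ and $Z_0$ is centered Gaussian with variance $1/a$. The variance of $Z_0-Z_t$ is $\frac1a\left(\frac32-2e^{-2at}+\frac12e^{-4at}\right)$, which is increasing and concave in $t$. Therefore $e^{-t\,{\rm Re}\,\omega}\mathcal K(t)$ is convex and decreases to $0$. Its cosine transform is then nonnegative, a contradiction.

\medskip

\noindent{\bf On the mechanism of splitting.} In the limit, a trait $\eta$ grows at a rate $\lambda(\tau,\eta)$, which vanishes on the traits that are present. We show that $\lambda$ is analytic in $\eta$. It is positive ahead of the front, where there are no competitors, so its zeros are isolated. On the other hand it is positive in the middle of any long gap, so gaps are quickly filled.

The difficulty is that the competition term $F$ may oscillate on the fast time scale, so that $\lambda$ is not an eigenvalue. Following Lam, Lou and Perthame \cite{LLP}, we use instead the growth rate of a time-dependent linear problem. We need it to be holomorphic in a strip whose width is independent of $F$ and of the length of the time interval. For random products of operators, analyticity of this type goes back to Ruelle \cite{Rue}. For exponential separation on unbounded domains, see \cite{HP}. We give a direct proof based on a classical Doeblin-type argument.

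That analyticity is an obstacle to a continuum of species was pointed out by Gyllenberg and Mesz\'ena \cite{GM}, for equilibria of Lotka-Volterra models. For the nonlocal Fisher-KPP equation, monotone fronts are characterized in \cite{FZ}, and chains of spikes in slow waves are described formally in \cite{Bil}. The logarithmic term in $X_\ep$ is Bramson's delay \cite{Bra}. Our barriers are inspired by \cite{HNRR}, \cite{BHR}, but have to be uniform in $\ep$.

\medskip

\noindent{\bf On what remains open.} We do not prove that the limits are unique, and we do not follow individual branching events. The bounds on $N$ are probably not sharp. Our results concern either times $t=O(B)$ or bounded distances from the front. They do not give the behavior infinitely far behind the front for a fixed $B$, where the clusters may merge into a cline.

\medskip

\noindent{\bf Organization of the paper.} Section \ref{s:bio} discusses the biological meaning of the theorems. Section \ref{s:lin} contains the linear theory, and Section \ref{s:apriori} the estimates that are uniform in $\ep$. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s:limit}, and Theorem \ref{th3} in Section \ref{s:waves}.

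\section{Biological interpretation of the results}\label{s:bio}

Consider, as in \cite{ACR}, a population with dispersal variance $\sigma_x^2$, mutational variance $\sigma_m^2$ and growth rate $r_{max}-\frac1{2V_s}(y-bx)^2$, in which competition does not depend on the traits. After rescaling, this is \eqref{eq0} with $K$ constant and
$$
B=\frac{b\sigma_x}{\sigma_m},\qquad R(z)=1-a^2z^2,\qquad a^2=\frac{\sigma_m^2+b^2\sigma_x^2}{4r_{max}^2V_s},\qquad\mu=1-a.
$$
Our limit keeps the load $a$ fixed. It describes populations in which mutation produces much less variance than migration along the gradient. Since reproduction is asexual, a species means here a cluster of traits.

For every viable load $a<1$, Theorem \ref{th1} shows that a single founding species gives rise to more and more species as it spreads. Each of them has a limited range, since $\varphi_\theta$ has Gaussian tails, although the population as a whole invades the entire habitat. There is no boundary, and by Proposition \ref{turing} there is no instability of the cline. The cause of the splitting is the empty territory ahead. In this sense the front acts like the boundary invoked in \cite{PB}, but every invasion carries one, and by Theorem \ref{th2} its effect does not fade.

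\section{On some linear problems}\label{s:lin}

We denote by $\|\cdot\|$ the norm of $L^2(\R)$ and the associated operator norm. We set $\langle g,h\rangle:=\int gh$, without conjugation, $\ell(g):=\langle g,\Gamma\rangle$ and $\chi:=\mathbf 1_{[-1,1]}$. The relation $f\asymp g$ means $g/C\le f\le Cg$.

Let $\mathcal L:=\partial_{zz}+R$ and $Q_t:=e^{t\mathcal L}$, and fix $M\ge\mu$. For a measurable $W(t,z)$ with $0\le W\le M$, let $P_{s,t}$ be the propagator of $\partial_t\phi=\mathcal L\phi-W\phi$ from time $s$ to time $t$. On nonnegative functions,
\begin{equation}\label{sandwich}
e^{-M(t-s)}Q_{t-s}\le P_{s,t}\le Q_{t-s}.
\end{equation}
The adjoint $P_{s,t}^*$ is a propagator of the same type. In this section, constants may depend on $M$ and on the number $A_0$ below, but not on $W$, $s$, $t$.

\subsection{An invariant cone}

\begin{lem}[Invariant cone]\label{cone}
Let $\kappa:=e^{-2M}$. There is $\alpha>0$ such that the following holds for $A_0$ large enough, with
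$$
\C:=\{g\in L^2:\ g\ge0,\ \|g\|\le A_0\ell(g)\}.
$$
If $g\in L^2$ is nonnegative, $1\le t\le2$ and $\kappa Q_tg\le\tilde g\le Q_tg$, then $\ell(\tilde g)\asymp\ell(g)$ and
\begin{equation}\label{LY}
\|\tilde g\|-\frac{A_0}2\ell(\tilde g)\le\frac14\big(\|g\|-A_0\ell(g)\big)_+.
\end{equation}
If moreover $g\in\C$, then $\tilde g\in\C$ and
\begin{equation}\label{shape}
C^{-1}\ell(\tilde g)\,\chi(z)\le\tilde g(z)\le C\ell(\tilde g)\,e^{-\alpha z^2}.
\end{equation}
\end{lem}

\proof For $1\le t\le2$, the kernel of $Q_t$ is bounded below by a positive constant on each compact set. By comparison with Mehler's kernel, it is bounded above by $Ce^{-\alpha(z^2+z'^2)}$. In particular $\Gamma=e^{-\mu}Q_1\Gamma\le Ce^{-\alpha z^2}$.

Clearly $\kappa\ell(g)\le\ell(\tilde g)\le e^{2\mu}\ell(g)$. Splitting the integral at a large value of $|z|$, we get
$$
\|\tilde g\|\le C\int e^{-\alpha z^2}g\le C_0\ell(g)+\frac\kappa4\|g\|.
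$$
This gives \eqref{LY} as soon as $A_0\ge4C_0/\kappa$. For $g\in\C$, the upper bound in \eqref{shape} follows from that on the kernel. For the lower bound, choose $L$ with $A_0\|\Gamma\mathbf 1_{|z|>L}\|\le1/2$. Then $\int_{-L}^Lg\Gamma\ge\ell(g)/2$, and we use the positivity of the kernel on $[-1,1]\times[-L,L]$. \qed

We always take $A_0\ge2$ so large that $\chi\in\C$. Observe that
\begin{equation}\label{generate}
\Gamma+h\in\C\quad\text{whenever }h\ge0,\ \|h\|\le1.
\end{equation}

\subsection{Products of propagators}

\begin{lem}[Exponential separation]\label{sep}
Write $P=P_{s,t}$.
\begin{description}
\item $(i)$ If $t-s\ge3$ and $g,h\in\C$, then $\langle Pg,h\rangle\asymp\|P\|\,\ell(g)\ell(h)$. For $h=\Gamma$ this holds for all $t\ge s$. Moreover $\|P_{s,t}\|\asymp\|P_{s,t'}\|\,\|P_{t',t}\|$ for $s\le t'\le t$.
\item $(ii)$ For all $g\in L^2$,
$$
\Big\|Pg-\frac{\ell(Pg)}{\ell(P\Gamma)}P\Gamma\Big\|\le Ce^{-(t-s)/C}\|P\|\,\|g\|.
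$$
\end{description}
\end{lem}

\proof For $t-s\le3$, the statement for $h=\Gamma$ and item $(ii)$ follow from \eqref{sandwich}. Otherwise write $P=P_N\cdots P_1$, where $N=\lfloor t-s\rfloor\ge3$ and each factor covers a time between $1$ and $2$. Lemma \ref{cone} applies to each $P_i$ and $P_i^*$. By \eqref{shape}, the image $\tilde g$ of an element of $\C$ under one of them satisfies $\|\tilde g\|\le C\langle\tilde g,\chi\rangle$.

Let $P':=P_{N-1}\cdots P_2$. For $g\in\C$, this remark gives
$$
\|P'g\|\le C\langle P'g,\chi\rangle\le C\|g\|\,\|P'^*\chi\|\le C\|g\|\langle P'\chi,\chi\rangle.
$$
By \eqref{generate} and positivity, $\|P'\|\le C\langle P'\chi,\chi\rangle$. For $g,h\in\C$, we then get from \eqref{shape}
$$
\langle Pg,h\rangle=\langle P'P_1g,P_N^*h\rangle\ge C^{-1}\ell(g)\ell(h)\|P'\|\ge C^{-1}\ell(g)\ell(h)\|P\|.
$$
The reverse bound is obvious. Next, $P_{s,t'}\Gamma$ either belongs to $\C$ or lies between $e^{-M}\Gamma$ and $e^{\mu}\Gamma$. In both cases $\ell(P_{t',t}P_{s,t'}\Gamma)\ge C^{-1}\|P_{t',t}\|\,\ell(P_{s,t'}\Gamma)$, and $(i)$ follows.

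For $(ii)$, let $g$ be real with $\|g\|\le1$, and set $g_i:=P_i\cdots P_1g$, $\phi_i:=P_i\cdots P_1\Gamma$. Let $[a_i,b_i]$ be the smallest interval containing all the ratios $\langle g_i,h\rangle/\langle\phi_i,h\rangle$ with $h\in\C\setminus\{0\}$. By $(i)$, $b_3-a_3\le C$.

By \eqref{LY} and \eqref{shape}, there is $\gamma_0>0$ such that $P_{i+1}^*h-\gamma_0\ell(h)\chi\in\C$ for all $h\in\C$. Since $b_i\phi_i-g_i$ has a nonnegative pairing with every element of $\C$,
$$
\langle b_i\phi_{i+1}-g_{i+1},h\rangle\ge\gamma_0\ell(h)\langle b_i\phi_i-g_i,\chi\rangle.
$$
Also $\langle\phi_{i+1},h\rangle\le C\ell(h)\langle\phi_i,\chi\rangle$. With $\omega_i:=\langle g_i,\chi\rangle/\langle\phi_i,\chi\rangle$, we obtain $b_{i+1}\le b_i-(b_i-\omega_i)/C$. Similarly $a_{i+1}\ge a_i+(\omega_i-a_i)/C$. Hence $b_N-a_N\le Ce^{-N/C}$.

As $\Gamma\in\C$, the ratio $\ell(Pg)/\ell(P\Gamma)$ lies in $[a_N,b_N]$. This bounds the pairing of the function in $(ii)$ with any $h\in\C$ by $Ce^{-N/C}\|P\|\,\|h\|$. By \eqref{generate}, any real unit vector is the difference of two elements of $\C$ of norm at most $2$, and we are done. \qed

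The next lemma is the source of analyticity.

\begin{lem}[Complex perturbations]\label{complex}
There are $T\ge3$ and $\sigma_0>0$ such that the following holds. Let $\mathcal P_i:=P_{s+(i-1)T,\,s+iT}$. Let $\mathcal P_i(\zeta)$ be operators on complex $L^2$, holomorphic in $\zeta$ in a disc, with $\|\mathcal P_i(\zeta)-\mathcal P_i\|\le\sigma_0$. Then, for every $N\ge1$,
$$
Z_N(\zeta):=\ell\big(\mathcal P_N(\zeta)\cdots\mathcal P_1(\zeta)\Gamma\big)
$$
has in this disc a holomorphic logarithm, of modulus at most $CN$.
\end{lem}

\proof Let $p_i:=\ell(\mathcal P_i\Gamma)\in[e^{-MT},e^{\mu T}]$, $\phi_i:=\mathcal P_i\Gamma/p_i$, $\psi_i:=\mathcal P_i^*\Gamma/p_i$ and $\phi_0:=\Gamma$. We have $\ell(\phi_i)=\ell(\psi_i)=1$ and $\|\phi_i\|,\|\psi_i\|\le A_0$. By \eqref{shape}, $\langle\phi_{i-1},\psi_i\rangle\ge2\gamma_1$ for some $\gamma_1>0$ independent of $T$. Given a small $\varsigma>0$, Lemma \ref{sep} allows us to choose $T$, and then $\sigma_0$, so that
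$$
\mathcal P_i(\zeta)g=p_i\big(\langle g,\psi_i\rangle\phi_i+E_ig\big),\qquad\|E_i\|\le\varsigma.
$$
We claim that $\mathcal P_i(\zeta)\cdots\mathcal P_1(\zeta)\Gamma=Z_i(\phi_i+e_i)$ with $Z_i\neq0$ and $\|e_i\|\le\sqrt\varsigma$. This is true for $i=0$, with $Z_0=1$. If it is true for $i-1$, then $q:=\langle\phi_{i-1}+e_{i-1},\psi_i\rangle$ satisfies ${\rm Re}\,q\ge\gamma_1$ and $|q|\le2A_0^2$, provided $\varsigma$ is small. Moreover
$$
\mathcal P_i(\zeta)(\phi_{i-1}+e_{i-1})=p_i\big(q\phi_i+O(\varsigma)\big),
$$
where the constant in $O(\varsigma)$ depends only on $A_0$. Therefore $Z_i/Z_{i-1}=p_i(q+O(\varsigma))$ and $\|e_i\|\le C\varsigma\le\sqrt\varsigma$, where $C$ depends only on $A_0$ and $\gamma_1$. This proves the claim.

The ratios $Z_i/Z_{i-1}$ stay in a fixed compact subset of the open right half-plane. The sum of their principal logarithms is the desired function. \qed

\section{A priori estimates}\label{s:apriori}

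From now on $\ep\le1/2$, and $v$ is either a travelling wave or the solution of the Cauchy problem with datum $n_0$ (see \cite{Pre}, \cite{ABR}). We set
$$
m(t,\eta):=\int_\R\Gamma(z)v(t,\eta,z)\,dz,\qquad G(\eta):=e^{-|\eta|},\qquad H_t:=e^{t\ep^2\partial_{\eta\eta}}.
$$

\subsection{Reduction to a scalar quantity}

Integrating \eqref{eq0} in $y$ gives $\partial_t\rho-\partial_{xx}\rho\le(\max R-k^-\rho)\rho$ in the sense of distributions. The maximum principle bounds $\rho$ by $\max R/k^-$ for a wave, and by the larger of this number and $\sup_x\int n_0\,dy$ for the Cauchy problem. Hence $0\le F\le M$ for some $M\ge\mu$ independent of $\ep$. Testing \eqref{eq1} against $\Gamma$, we find
\begin{equation}\label{scalar}
\partial_tm=\ep^2m_{\eta\eta}+(\mu-\bar F)m,\qquad\bar F:=\frac1m\int F(t,\eta-z,z)\Gamma(z)v\,dz\in[0,M].
\end{equation}

\begin{lem}[Profile in $z$]\label{profile}
For $t\ge2$, and for all $t$ in the case of a wave, we have $v(t,\eta,\cdot)\in\C$ and
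\begin{gather}
C^{-1}m(t,\eta)\chi(z)\le v(t,\eta,z)\le Cm(t,\eta)e^{-\alpha z^2},\qquad\int_\eta^{\eta+1}m(t,\cdot)\le C,\label{prof}\\
\bar F(t,\eta)+\int F(t,\eta-z,z)\Gamma^2(z)\,dz\le C\,(G*m)(t,\eta).\label{Fbar}
\end{gather}
Moreover $m\le C/\ep$ at all times.
\end{lem}

\proof By comparison, $v(t,\eta,\cdot)$ lies between $\kappa Q_1g$ and $Q_1g$, where $g:=(H_1v(t-1))(\eta,\cdot)$. Let
$$
D(t):=\sup_\eta\big(\|v(t,\eta,\cdot)\|-A_0m(t,\eta)\big)_+.
$$
By \eqref{LY} and the convexity of the norm, $D(t)\le D(t-1)/4$. For a wave, $D$ is finite and constant, hence zero.

For the Cauchy problem and $1\le t\le2$, the function $v(t,\eta,\cdot)$ lies between $\kappa Q_tg_0$ and $Q_tg_0$, where $g_0:=(H_tv(0))(\eta,\cdot)$ is supported in a fixed interval. Thus $\|v(t,\eta,\cdot)\|\le C\int g_0\le Cm(t,\eta)$. We fix $A_0$ larger than this constant, so that $D(t)=0$ for $t\ge1$.

The first part of \eqref{prof} is now \eqref{shape}. It gives
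$$
C^{-1}\int_{\xi-1}^{\xi+1}m\le\rho(t,\xi)\le C\int e^{-\alpha(\xi-\eta)^2}m(t,\eta)\,d\eta.
$$
The second part of \eqref{prof} and \eqref{Fbar} follow, since $\rho\le C$ and $F\le k^+\rho$. Finally $m(t)\le e^\mu H_1m(t-1)\le C/\ep$. For the Cauchy problem and $t\le3$, we use instead $m(0,\cdot)\le C/\ep$. \qed

\subsection{The growth rate along a path of traits}

For a continuous path $\gamma:[s,t]\to\R$, let $P^\gamma_{s,t}$ be the propagator associated with
$$
W^\gamma(t',z):=F(t',\gamma(t')-z,z).
$$
We write $P^\eta_{s,t}$ when $\gamma\equiv\eta$.

\begin{lem}[Growth along a path]\label{path}
Let Assumption \ref{h2} hold, and let $2\le s\le t$.
\begin{description}
\item $(i)$ If $\mathsf B$ is a standard Brownian motion and $Y(t'):=\eta+\sqrt2\,\ep\,\mathsf B_{t-t'}$, then
$$
m(t,\eta)\asymp\mathbb E\big[\|P^Y_{s,t}\|\,m(s,Y(s))\big].
$$
\item $(ii)$ $\ln\|P^\eta_{s,t}\|\ge\int_s^t\big(\mu-C(G*m)(t',\eta)\big)\,dt'$.
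\item $(iii)$ $\big|\ln\|P^\gamma_{s,t}\|-\ln\|P^{\gamma'}_{s,t}\|\big|\le C+C(t-s)\|\gamma-\gamma'\|_\infty$.
\item $(iv)$ There is $r_1>0$, depending only on $R$, $K$, $n_0$, with the following property. For each $\eta\in\R$ there is a holomorphic function $f$ on $|\zeta|<r_1$ such that $|f|\le C(t-s)$, and $\big|f(\zeta)-\ln\|P^{\eta+\zeta}_{s,t}\|\big|\le C$ for real $\zeta$.
\end{description}
\end{lem}

\proof $(i)$ Write the Feynman-Kac formula for \eqref{eq1}, regarded as a linear equation, and condition on the $\eta$-component of the Brownian motion. This gives $v(t,\eta,\cdot)=\mathbb E[P^Y_{s,t}v(s,Y(s),\cdot)]$. Apply $\ell$, and use Lemmas \ref{profile} and \ref{sep} $(i)$.

$(ii)$ We have $\ell(P^\eta_{s,t}\Gamma)=e^{\mu(t-s)}\mathbb E\exp\big(-\int_s^tW^\eta(t',Z_{t'})\,dt'\big)$, where $Z$ is the stationary diffusion with generator $\partial_{zz}+2(\Gamma'/\Gamma)\partial_z$. Its law at each time is $\Gamma^2dz$. We conclude by Jensen's inequality and \eqref{Fbar}.

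By Lemma \ref{sep} $(i)$, it is enough to prove $(iii)$ and $(iv)$ when $t-s=NT$ with $N\ge1$. Denote by $\mathcal P_i^\gamma$ the propagators over the $N$ successive intervals of length $T$.

$(iii)$ Let $d:=\|\gamma-\gamma'\|_\infty>0$. By Assumption \ref{h2}, $F$ is Lipschitz in its last variable. Hence, with $h:=\gamma'(t')-\gamma(t')$,
$$
W^{\gamma'}(t',z)=W^\gamma(t',z-h)+O(d).
$$
Moving the translation onto the test functions, we get for $\phi,\psi\in H^1$
$$
\Big|\int(W^{\gamma'}-W^\gamma)\phi\psi\,dz\Big|\le Md\,\|(\phi\psi)_z\|_{L^1}+Cd\,\|\phi\|\,\|\psi\|\le Cd\,\|\phi\|_{H^1}\|\psi\|_{H^1}.
$$
Duhamel's formula and the $L^2_tH^1_z$ energy estimates for the forward and the adjoint equations then give $\|\mathcal P_i^{\gamma'}-\mathcal P_i^\gamma\|\le C_1d$.

If $2C_1d\le\sigma_0$, we apply Lemma \ref{complex} to $\mathcal P^\gamma_i+\zeta(\mathcal P_i^{\gamma'}-\mathcal P_i^\gamma)$ in the disc $|\zeta|<\sigma_0/(C_1d)$. The Schwarz lemma yields $|\ln Z_N(1)-\ln Z_N(0)|\le CNd$, and Lemma \ref{sep} $(i)$ gives the result. If $2C_1d>\sigma_0$, the result follows from \eqref{sandwich}.

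$(iv)$ For real $\zeta$, the translation $\phi\mapsto\phi(\cdot+\zeta)$ conjugates $P^{\eta+\zeta}$ to the propagator of
\begin{equation}\label{shifted}
\partial_{t'}\phi=\phi_{zz}+\big(R(z+\zeta)-F(t',\eta-z,z+\zeta)\big)\phi.
\end{equation}
The point is that $\zeta$ no longer appears in the position variable of $F$. The potential in \eqref{shifted} is thus holomorphic in $\zeta$. By Cauchy's estimates, it differs from its value at $\zeta=0$ by at most $C|\zeta|(1+|R(z)|)$.

Let $\mathcal V:=\{\phi\in H^1:\int|R||\phi|^2<\infty\}$. By Lions' theorem \cite[Chapter 3]{LiMa}, on a time interval of length $T$, the parabolic operator for $\zeta=0$ together with the initial trace is an isomorphism from $L^2_t\mathcal V\cap H^1_t\mathcal V'$ onto $L^2_t\mathcal V'\times L^2$. The norm of its inverse is bounded independently of $F$. The change of potential is a holomorphic perturbation of norm $O(|\zeta|)$ between these spaces. By a Neumann series, the propagators $\mathcal P_i(\zeta)$ of \eqref{shifted} are holomorphic near $0$, with $\|\mathcal P_i(\zeta)-\mathcal P_i^\eta\|\le C|\zeta|$.

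For $r_1$ small, Lemma \ref{complex} provides a logarithm of $Z_N$ on $|\zeta|<r_1$. Let $f$ be the determination which is real at $0$. For real $\zeta$,
$$
Z_N(\zeta)=\big\langle P^{\eta+\zeta}_{s,t}\Gamma(\cdot-\zeta),\Gamma(\cdot-\zeta)\big\rangle.
$$
Reducing $r_1$, we have $\ell(\Gamma(\cdot-\zeta))\ge1/2$, so that $\Gamma(\cdot-\zeta)\in\C$. Lemma \ref{sep} $(i)$ concludes the proof. \qed

\subsection{The position of the front}

We now consider the Cauchy problem, and set $u_\ep(\tau,\eta):=\ep\ln m(\tau/\ep,\eta)$. The function $m(0,\cdot)$ is supported in $|\eta|\le C\ep$, and its integral lies in $[1/C,C]$. Hence \eqref{scalar} gives
\begin{equation}\label{gauss}
(\mu-M)\tau-\frac{(|\eta|+C\ep)^2}{4\tau}-C\ep\le u_\ep+\frac\ep2\ln(\ep\tau)\le\mu\tau-\frac{(|\eta|-C\ep)_+^2}{4\tau}+C\ep.
\end{equation}

\begin{lem}[Uniform location of the front]\label{front}
Let $\tau\ge1$, and let $\zeta$ be either $\eta-X_\ep(\tau)$ or $-\eta-X_\ep(\tau)$. Then
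$$
u_\ep(\tau,\eta)\le C-\frac\nu2\zeta,\qquad\text{and}\qquad u_\ep(\tau,\eta)\ge-C\quad\text{if }1\le\zeta\le2.
$$
\end{lem}

\proof We treat the first choice of $\zeta$, the other one being identical. Write $m=e^{-\nu\zeta/\ep}p(\tau,\zeta)$. Then \eqref{scalar} reads
$$
\mathcal Np+\frac{\bar F}\ep p=0,\qquad\mathcal Np:=p_\tau-\ep p_{\zeta\zeta}+\frac{3\ep}{2\nu\tau}p_\zeta-\frac3{2\tau}p.
$$
By \eqref{gauss}, $-C-\zeta^2/3\le\ep\ln p(1,\zeta)\le C-\zeta^2/8$ for $\zeta\ge0$. We use barriers of the form
$$
q(\tau,\zeta):=\zeta\exp\Big(\phi(\tau)-\frac D{\ep\zeta}-\frac{\zeta^2}{4\ep h(\tau)}\Big),
$$
for which a direct computation gives
$$
\frac{\mathcal Nq}q=\phi'+\frac{(h'-1)\zeta^2}{4\ep h^2}+\frac32\Big(\frac1h-\frac1\tau\Big)+\frac D{\ep h\zeta}-\frac{D^2}{\ep\zeta^4}+\frac3{2\nu\tau}\Big(\frac\ep\zeta+\frac D{\zeta^2}-\frac\zeta{2h}\Big).
$$

For the upper bound, take $D=0$ and $h=\tau+\tau^{3/4}$. Then
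$$
\frac{\mathcal Nq}q\ge\phi'+C^{-1}\zeta^2\tau^{-9/4}-C\tau^{-5/4}-C\zeta\tau^{-2}\ge\phi'-C_1\tau^{-5/4}.
$$
With $\phi=C_2/\ep-4C_1\tau^{-1/4}$, we have $\mathcal Nq\ge0$. For $C_2$ large, $q\ge p$ at $\tau=1$ for $\zeta\geq 1$, and also on $\zeta=1$ because $m\le C/\ep$. Hence $p\le q$ for $\zeta\ge1$, which gives the upper bound there. For $\zeta\le1$, it follows from $m\le C/\ep$.

Combining the upper bound with \eqref{prof} and \eqref{Fbar}, we get $\bar F\le Ce^{-\zeta/C}$ for $\zeta>0$. We can thus fix $D$ such that $\bar F\le D^2/(2\zeta^4)$ for $\zeta>0$. With $h=\tau-1/2$,
$$
\frac{\mathcal Nq}q+\frac{\bar F}\ep\le\phi'+\frac1\ep\Big(\frac C{\tau^2}+\frac C{\tau\zeta}+\frac C{\tau\zeta^2}-\frac{D^2}{2\zeta^4}\Big)\le\phi'+\frac{C_3}\ep\tau^{-4/3}.
$$
Take $\phi=(3C_3\tau^{-1/3}-C_4)/\ep$. Then $q$ is a subsolution on $\zeta>0$, which vanishes at $\zeta=0$ and lies below $p$ at $\tau=1$ if $C_4$ is large. Hence $p\ge q$, and the lower bound follows. \qed

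\section{The limit of steep gradients}\label{s:limit}

We prove Theorems \ref{th1} and \ref{th2} together. In the {\it fixed frame}, the time interval is $I=(0,\infty)$. In the {\it moving frame}, we translate $(\tau,\eta)$ by $(\tau_j,X_{\ep_j}(\tau_j))$, and $I=\R$. We denote by $m_j(\tau,\eta)$ and $u_j=\ep_j\ln m_j$ the resulting functions of the slow time. In both frames, the curve $\eta=X_{\ep_j}$ converges locally uniformly to the line $\eta=2\nu\tau$.

\subsection{The limit problem}

\begin{prop}[The limit problem]\label{HJ}
Along a subsequence, $u_j\to u\le0$ locally uniformly in $I\times\R$, and $m_j\rightharpoonup d\tau\,\mm(\tau,d\eta)$. There is a measurable function $\lambda(\tau,\eta)$ such that the following holds.
\begin{description}
\item $(i)$ For a.e. $\tau$, the measure $\mm(\tau)$ gives mass at most $C$ to each unit interval, and
$$
S(\tau):={\rm supp}\,\mm(\tau)\subset\Sigma(\tau):=\{\eta:u(\tau,\eta)=0\}.
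$$
\item $(ii)$ For a.e. $\tau$, the function $\lambda(\tau,\cdot)$ is holomorphic and bounded by $C$ in the strip $|{\rm Im}\,\eta|<r_1$. On the real line, $\mu-M\le\lambda\le\mu$ and $\lambda\ge\mu-C\,G*\mm(\tau)$.
\item $(iii)$ For $\sigma<\tau$ in $I$,
\begin{equation}\label{DP}
u(\tau,\eta)=\sup_{\gamma\in H^1(\sigma,\tau),\ \gamma(\tau)=\eta}\left\{u(\sigma,\gamma(\sigma))+\int_\sigma^\tau\Big(\lambda(s,\gamma(s))-\frac{\dot\gamma(s)^2}4\Big)ds\right\}.
\end{equation}
\end{description}
\end{prop}

Formula \eqref{DP} is the variational form of the equation $u_\tau=u_\eta^2+\lambda$.

\medskip

\proof {\it Convergence of $u_j$ and $m_j$.} We have $u_j\le\ep_j\ln(C/\ep_j)$. For $\sigma<\tau$, equation \eqref{scalar} shows that $u_j(\tau,\eta)$ differs by at most $M(\tau-\sigma)+o(1)$ from
$$
w_j(\tau,\eta):=\ep_j\ln\int\exp\Big(-\frac{(\eta-\eta')^2}{4\ep_j(\tau-\sigma)}\Big)m_j(\sigma,\eta')\,d\eta'.
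$$
The $u_j$ are therefore locally bounded below: use \eqref{gauss} in the fixed frame, and Lemma \ref{front} at time $\sigma=\tau-1$ in the moving frame. Now $w_j+\frac{\eta^2}{4(\tau-\sigma)}$ is a convex function of $\big(\frac1{\tau-\sigma},\frac\eta{\tau-\sigma}\big)$. Being locally bounded, the $w_j$ are locally Lipschitz in $\{\tau>\sigma\}$, uniformly in $j$. Since $\sigma$ can be taken arbitrarily close to any given time, the $u_j$ are asymptotically equicontinuous, and a subsequence converges.

The convergence of $m_j$ and the bound on $\mm$ follow from \eqref{prof}. The limit does not charge the open set $\{u<0\}$, which proves $(i)$.

{\it Construction of $\lambda$.} For a path $\gamma$ on $[\sigma,\tau]$, let $\Lambda_j(\sigma,\tau;\gamma)$ be $\ep_j$ times the logarithm of the norm of $P^\gamma$ over the corresponding interval of fast time. It lies between $(\mu-M)(\tau-\sigma)$ and $\mu(\tau-\sigma)$. By Lemma \ref{sep} $(i)$, it is additive in the time interval up to $O(\ep_j)$. By Lemma \ref{path} $(iii)$,
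\begin{equation}\label{lip}
|\Lambda_j(\sigma,\tau;\gamma)-\Lambda_j(\sigma,\tau;\gamma')|\le C\ep_j+C(\tau-\sigma)\|\gamma-\gamma'\|_\infty.
\end{equation}
After extraction, its restriction to constant paths converges locally uniformly to a function $\Lambda(\sigma,\tau;\eta)$, which is exactly additive. By Lemma \ref{path} $(iv)$ and Montel's theorem, $\Lambda(\sigma,\tau;\cdot)$ extends holomorphically to the strip $|{\rm Im}\,\eta|<r_1$, with $|\Lambda|\le C(\tau-\sigma)$. The extension is still additive.

For a.e. $\tau$, the Lipschitz function $\Lambda(\sigma,\cdot\,;\eta)$ is differentiable at $\tau$ for all rational $\eta$. By Vitali's theorem, the difference quotients then converge in the whole strip, to a holomorphic function $\lambda(\tau,\cdot)$ bounded by $C$. We call such times {\it regular}. Thus $\Lambda(\sigma,\tau;\eta)=\int_\sigma^\tau\lambda(s,\eta)\,ds$. The last inequality in $(ii)$ follows by passing to the limit in Lemma \ref{path} $(ii)$ and differentiating in time.

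{\it Proof of \eqref{DP}.} By Lemma \ref{path} $(i)$,
$$
u_j(\tau,\eta)=\ep_j\ln\mathbb E\,e^{\Phi_j(Y)/\ep_j}+O(\ep_j),\qquad\Phi_j(\gamma):=u_j(\sigma,\gamma(\sigma))+\Lambda_j(\sigma,\tau;\gamma),
$$
where now $Y(s)=\eta+\sqrt{2\ep_j}\,\mathsf B_{\tau-s}$. The $\Phi_j$ are uniformly bounded above. Cutting $[\sigma,\tau]$ into short intervals and using \eqref{lip}, we see that, whenever $\gamma_j\to\gamma$ uniformly,
$$
\Phi_j(\gamma_j)\to\Phi(\gamma):=u(\sigma,\gamma(\sigma))+\int_\sigma^\tau\lambda(s,\gamma(s))\,ds.
$$
In other words, given $\gamma$ and $\delta'>0$, we have $|\Phi_j-\Phi(\gamma)|\le\delta'$ on a fixed neighborhood of $\gamma$ for $j$ large.

By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, $Y$ satisfies a large deviation principle with speed $1/\ep_j$ and rate $\frac14\int\dot\gamma^2$, whose sublevel sets are compact. We conclude as in Varadhan's lemma. For the lower bound, restrict the expectation to one of the above neighborhoods. For the upper bound, cover a large sublevel set by finitely many of them, and use the upper bound on $\Phi_j$ outside. \qed

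By \eqref{prof}, after a further extraction, the rescaled $v_j$ converge weakly to
\begin{equation}\label{vlim}
d\tau\,\mm(\tau,d\eta)\,\phi(\tau,\eta,z)\,dz,\qquad C^{-1}\chi(z)\le\phi\le Ce^{-\alpha z^2}.
\end{equation}
It remains to describe $S(\tau)$. Let $d(\tau,\eta):={\rm dist}(\eta,S(\tau))$. By Proposition \ref{HJ}, there is a constant $L_0$ such that, for a.e. $\tau$,
\begin{equation}\label{empty}
\lambda(\tau,\eta)\ge\mu/2\quad\text{whenever }d(\tau,\eta)\ge L_0.
\end{equation}

\subsection{The species are isolated}

\begin{lem}[Upper bound on the number of species]\label{finite}
For a.e. $\tau$, the function $\lambda(\tau,\cdot)$ vanishes on $\Sigma(\tau)$. The set $\Sigma(\tau)$ is contained in $(-\infty,2\nu\tau+C]$, and has at most $Ce^{CL}$ points in $[2\nu\tau-L,\infty)$. In the fixed frame, $\Sigma(\tau)\subset[-2\nu\tau,2\nu\tau]$.
\end{lem}

\proof Let $\tau$ be regular and $u(\tau,\eta)=0$. Taking a constant path in \eqref{DP}, we get
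$$
0\ge u(\tau+h,\eta)\ge\int_\tau^{\tau+h}\lambda(s,\eta)\,ds,
$$
so that $\lambda(\tau,\eta)\le0$. Next, a path on $[\tau-h,\tau]$ ending at $\eta$ with $\max|\gamma-\eta|=D$ satisfies $\int\dot\gamma^2\ge D^2/h$. Since $u\le0$ and $\lambda$ is Lipschitz in $\eta$, \eqref{DP} gives
$$
0=u(\tau,\eta)\le\int_{\tau-h}^\tau\lambda(s,\eta)\,ds+\sup_{D\ge0}\Big(ChD-\frac{D^2}{4h}\Big)=\int_{\tau-h}^\tau\lambda(s,\eta)\,ds+C^2h^3.
$$
Hence $\lambda(\tau,\eta)=0$.

The inclusions follow from Lemma \ref{front} and \eqref{gauss}. By \eqref{empty}, we then have $\lambda(\tau,\eta^*)\ge\mu/2$ at $\eta^*:=2\nu\tau+C+L_0$. The map $\eta\mapsto\tanh\frac{\pi(\eta-\eta^*)}{4r_1}$ sends the strip onto the unit disc. Since $\ln\coth x\ge e^{-2x}$ for $x>0$, Jensen's formula gives
$$
\sum_{\theta\in\Sigma(\tau)}\exp\Big(-\frac{\pi|\theta-\eta^*|}{2r_1}\Big)\le\ln\frac{2C}\mu.
$$
The lemma follows. \qed

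\subsection{The species fill the invaded zone}

\begin{lem}[Long gaps are short-lived]\label{fill}
Estimate \eqref{gaps} holds in the moving frame for $\eta\le2\nu\tau$. It holds in the fixed frame for $\tau\ge C$ and $|\eta|\le2\nu\tau$.
\end{lem}

\proof Fix $\eta$. For $i\ge1$ set $U_i(s):=\max_{|\eta'-\eta|\le iL_0}u(s,\eta')\le0$, and let $E:=\{s:U_1(s)=0\}$.

We first show that $E$ is visited regularly. On an interval of time disjoint from $E$, we have $d(s,\eta)>L_0$ a.e. By \eqref{empty} and \eqref{DP}, $u(\cdot,\eta)$ then increases at rate at least $\mu/2$. As $u\le0$, a bound $u(\sigma,\eta)\ge-C$ forces $E$ to meet $[\sigma,\sigma+2C/\mu+1]$. Conversely, if $\sigma\in E$, a straight path in \eqref{DP} gives $u(\sigma+1,\eta)\ge-M-L_0^2/4$.

By Lemma \ref{front} and \eqref{gauss}, we have $u(\sigma_*,\eta)\ge-C$ at the time $\sigma_*:=(\eta-1)/(2\nu)$ in the moving frame, and at $\sigma_*:=\max\big(1,(|\eta|-1)/(2\nu)\big)$ in the fixed frame. Hence there is a constant $T_0$ such that $E$ meets every closed interval of length $T_0$ contained in $[\sigma_*,\infty)$.

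Assume now that $\tau\ge\sigma_*+T_0$, and pick $\sigma\in E\cap[\tau-T_0,\tau]$. Set
$$
p_i:=\big|\{s\in[\sigma,\tau+1]:d(s,\eta)>iL_0\}\big|.
$$
Constant paths in \eqref{DP} show that $s\mapsto U_i(s)+Ms$ is nondecreasing, and that $U_i'\ge\min_{|\eta'-\eta|\le iL_0}\lambda(s,\eta')$ a.e. Therefore, for a.e. $s$:
\begin{itemize}
\item if $d(s,\eta)\le iL_0$, then $U_i(s)=0$ is a maximum of $U_i$, and $U_i'(s)=0$;
\item if $d(s,\eta)>(i+1)L_0$, then $U_i'(s)\ge\mu/2$ by \eqref{empty};
\item otherwise $U_i'(s)\ge-M$.
\end{itemize}
The increment of a nondecreasing function is at least the integral of its derivative. Since $U_i(\sigma)=0$, we obtain
$$
\frac\mu2p_{i+1}-M(p_i-p_{i+1})\le U_i(\tau+1)-U_i(\sigma)\le0.
$$
Thus $p_{i+1}\le\frac M{M+\mu/2}\,p_i$, with $p_1\le T_0+1$. This proves \eqref{gaps} when $\tau\ge\sigma_*+T_0$. The remaining values of $\eta$ are within distance $2\nu T_0$ of those already treated, which only changes the constant. \qed

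\subsection{Conclusion}

\noindent{\bf Proof of Theorem \ref{th1}.} The form \eqref{limit} and the upper bound on $N$ follow from \eqref{vlim} and Lemma \ref{finite}. The exponential smallness away from $\Sigma(\tau)$ follows from the convergence of $u_j$, together with \eqref{prof} and \eqref{gauss}.

Let us show that $N\ge1$ a.e. By \eqref{gauss},
\begin{equation}\label{start}
|u(\tau,\eta)+\eta^2/(4\tau)|\le M\tau.
\end{equation}
Hence $U(\tau):=\max_\eta u(\tau,\eta)$ is continuous and $U(0^+)=0$. On an interval where $U<0$, we have $\mm=0$ and $\lambda=\mu$, so that $U$ increases. This is impossible, since $U$ tends to $0$ at the left end of a maximal such interval. Thus $\Sigma(\tau)\ne\emptyset$. For a.e. $\tau$, the function $\lambda(\tau,\cdot)$ has a zero, and \eqref{empty} gives $S(\tau)\ne\emptyset$. This proves $(i)$.

Using \eqref{start} and letting $\sigma\to0$ in \eqref{DP}, we get
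$$
u(\tau,\eta)=\sup_{\gamma(0)=0,\ \gamma(\tau)=\eta}J(\gamma),\qquad J(\gamma):=\int_0^\tau\Big(\lambda(s,\gamma)-\frac{\dot\gamma^2}4\Big)ds.
$$
We have $|\lambda_{\eta\eta}|\le C$, and $\int\gamma^2\le\tau^2\int\dot\gamma^2$ when $\gamma(0)=0$. Therefore $J+\frac18\int\dot\gamma^2$ is concave for $\tau\le1/C$. It follows that
$$
u\Big(\tau,\frac{\eta+\eta'}2\Big)\ge\frac{u(\tau,\eta)+u(\tau,\eta')}2+\frac{(\eta-\eta')^2}{32\tau}.
$$
As $u\le0$, the set $\Sigma(\tau)$ is a single point, and $(ii)$ follows.

For $(iii)$, fix $L$ such that the right-hand side of \eqref{gaps} is at most $1/2$. Choose at least $\tau/C$ points of $[-2\nu\tau,2\nu\tau]$ at mutual distances at least $3L$. By Lemma \ref{fill}, each of them has a species within distance $L$ during at least half of $[\tau,\tau+1]$. This gives the bound on $\int_\tau^{\tau+1}N$.

Finally, for a large integer $l$, apply \eqref{gaps} with $\tau=l$ and $L=C'\ln l$ to all the integer points of $[-2\nu l,2\nu l]$. If $C'$ is large, the union of the exceptional sets of times in $[l,l+1]$ has measure at most $Cl^{-2}$, which is summable. \qed

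\noindent{\bf Proof of Theorem \ref{th2}.} In view of \eqref{vlim} and Lemmas \ref{finite} and \ref{fill}, we only have to check that $S(s)$ is infinite for a.e. $s$. Apply \eqref{gaps} with $\eta=-l$ and $L=l/2$ for all large integers $l$, and use the Borel-Cantelli lemma. \qed

\section{Slow travelling waves}\label{s:waves}

Here we prove Theorem \ref{th3}. Consider waves $V_j$ with $c_j\to0$, under Assumption \ref{h1} alone for the moment. We often drop the index $j$. With $s:=c\beta/B$, we have $2\nu\ep\le s\to0$ and
\begin{equation}\label{tw}
\ep^2V_{\eta\eta}+sV_\eta+V_{zz}+\big(R(z)-F(\eta-z,z)\big)V=0.
\end{equation}
Let $\rho_*:=\mu/(2k^+)$. If $\rho\le\rho_*$ everywhere, then $\bar F\le\mu/2$, and \eqref{scalar} makes $m$ unbounded. This is impossible, so we can translate each wave to get
\begin{equation}\label{norm}
\rho(0)=\rho_*,\qquad\rho<\rho_*\quad\text{on }(0,\infty).
\end{equation}

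\medskip

\noindent{\bf Passing to the limit.} Duhamel's formula reads
$$
v(t)=H_1Q_1v(t-1)-\int_0^1H_hQ_h(Fv)(t-h)\,dh.
$$
For $0<h\le1$ we have $\|Q_h\|_{L^2\to H^1}\le Ch^{-1/2}$ and $H_hm(t-h)\le e^Mm(t)$. Hence Lemma \ref{profile} yields $\|V(\eta,\cdot)\|_{H^1}\le Cm(\eta)$. Together with \eqref{prof}, this shows that
$$
F(\xi,z)=\int K(z,\eta-\xi)V(\eta,\eta-\xi)\,d\eta\qquad\text{and}\qquad\rho(\xi)=\int V(\eta,\eta-\xi)\,d\eta
$$
are locally equicontinuous. After extraction they converge locally uniformly, to limits still denoted by $F$ and $\rho$. Moreover $m_j\rightharpoonup\mm$ and $V_j\rightharpoonup\mm(d\eta)\phi_\eta(z)\,dz$, where $C^{-1}\chi\le\phi_\eta\le Ce^{-\alpha z^2}$ and $\|\phi_\eta\|_{H^1}\le C$. The two formulas above pass to the limit, and $\mm\neq0$ by \eqref{norm}.

Let $\lambda(\eta)$ be the largest eigenvalue of $\mathcal L-F(\eta-z,z)$. It is continuous in $\eta$. Passing to the limit in the weak form of \eqref{tw}, we get
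\begin{equation}\label{eig}
\phi_\eta''+\big(R(z)-F(\eta-z,z)\big)\phi_\eta=0\qquad\text{for $\mm$-a.e. }\eta.
\end{equation}
A nonnegative eigenfunction is the principal one. Hence $\phi_\eta>0$, and $\lambda=0$ on $S:={\rm supp}\,\mm$.

By \eqref{norm},
$$
\lambda(\eta)\ge\mu-k^+\int\rho(\eta-z)\Gamma^2(z)\,dz\ge\frac\mu4\qquad\text{for $\eta$ large.}
$$
Therefore $S$ is bounded above, and $\rho(+\infty)=0$.

\medskip

\noindent{\bf The gaps are bounded.} Let $w_j:=s\ln m_j$ and $q:=w_j'$. By \eqref{scalar},
$$
\frac{\ep^2}sq'+q=\bar F-\mu-\frac{\ep^2}{s^2}q^2.
$$
If $q>M$ at some point, then $q$ blows up at a finite distance to its left, which is impossible. Hence $q\le M$. Together with \eqref{prof}, this gives $m_j\le C/s$, so that $w_j\le o(1)$ uniformly. Integrating the equation from $-\infty$, we also get
$$
q(\eta)\le\int_0^\infty e^{-h}\Big(\bar F\big(\eta-\tfrac{\ep^2}sh\big)-\mu\Big)dh.
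$$
Now $\ep^2/s\to0$, and $G*m_j\to G*\mm$ locally uniformly. By \eqref{Fbar}, there is a constant $L_0$ such that $w_j'\le-\mu/2$ for $j$ large, on each compact subset of $\{{\rm dist}(\cdot,S)\ge L_0\}$.

Suppose that $\theta\in S$ and that $(\theta-L,\theta)$ does not meet $S$, with $L>2L_0$. Since $\theta\in S$, there are points $\theta_j\to\theta$ with $w_j(\theta_j)\ge-o(1)$. Therefore
$$
-o(1)\le w_j(\theta_j)-w_j(\theta-L+L_0)\le ML_0-\frac\mu2(L-2L_0)+o(1),
$$
so that $L\le2L_0+2ML_0/\mu$. Thus $S$ is unbounded below, and its bounded gaps have length at most $C$.

\medskip

\noindent{\bf Proof of $(i)$.} Assume by contradiction that the $V_j$ are nonincreasing in $\eta$, or that $K$ is constant and the total densities are nonincreasing. In both cases the limit satisfies
$$
F(\xi,z)-F(\xi',z)\ge k^-\big(\rho(\xi)-\rho(\xi')\big)\ge0\qquad\text{for }\xi<\xi'.
$$
Pick $\theta<\theta'$ in $S$. The corresponding potentials are ordered and have the same principal eigenvalue, so they coincide. Hence $\rho(\theta-z)=\rho(\theta'-z)$ for all $z$, and $\rho$ is periodic. This contradicts $\rho(0)=\rho_*$ and $\rho(+\infty)=0$.

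\medskip

\noindent{\bf Proof of $(ii)$.} As in \eqref{shifted}, $\lambda(\eta+\zeta)$ is the principal eigenvalue of
$$
\partial_{zz}+R(z+\zeta)-F(\eta-z,z+\zeta).
$$
Under Assumption \ref{h2}, these operators are given for small complex $\zeta$ by closed sectorial forms with the fixed domain $\mathcal V$, which depend holomorphically on $\zeta$. A simple isolated eigenvalue of such a family is holomorphic \cite[Chapter VII, \S4]{Kato}. Hence $\lambda$ is real analytic. Since it is positive near $+\infty$, its zeros are isolated.

Therefore $S=\{\eta_1>\eta_2>\cdots\}$, with $\eta_i\to-\infty$ and $\eta_i-\eta_{i+1}\le C$. With $\varphi_i:=\mm(\{\eta_i\})\phi_{\eta_i}$, equation \eqref{eig} is exactly \eqref{system}. This completes the proof of Theorem \ref{th3}. \qed

\end{document}
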